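\documentclass{amsart}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Umbilics and self-focal points of ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a point of an ellipsoid of any dimension $n\geq 2$, with arbitrary semi-axes, is self-focal if and only if it is an umbilic. In particular, for $n\geq 3$ there are no self-focal points when the semi-axes have multiplicities $(n-1,1,1)$ or $(1,1,n-1)$, the case left open by Gomes and Zelditch. We also answer their related question on Rosochatius flows: the umbilics are self-focal for every such flow, with a return time that we compute. As an application, we determine all ellipsoids whose Laplace eigenfunctions have maximal growth.
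\end{abstract}

\maketitle

\noindent \emph{2020 Mathematics Subject Classification:} 53C22, 37J35, 58J50.\vspace{2ex}

\noindent \emph{Key words and phrases:} {\small {\em Self-focal point, ellipsoid, umbilic, Rosochatius flow, maximal eigenfunction growth.}}

\section{Introduction}

In \cite{gz}, Gomes and Zelditch took up the problem of finding the self-focal points of the ellipsoids of dimension at least three. A point $p$ of a Riemannian manifold is \emph{self-focal} if every geodesic issuing from $p$ returns to $p$. The problem comes from spectral theory. Sogge and Zelditch \cite{sz} proved that the general upper bound for the sup-norms of Laplace eigenfunctions can be attained on a compact real analytic manifold only if it has such a point. The classical examples are the poles of a surface of revolution and the four umbilics of a triaxial ellipsoid in $\R^3$.

It is shown in \cite{gz} that an ellipsoid of dimension $n\geq 3$ with at least four distinct semi-axes has no self-focal points, whereas some ellipsoids with three distinct semi-axes do have them. The case of three distinct semi-axes in which only the shortest or only the longest one is multiple was left open, already for $n=3$. In that dimension, the geodesic flow (see also \cite{dd}) reduces by its circle symmetry to a family of Rosochatius flows on a triaxial ellipsoid, one for each value of the angular momentum. Gomes and Zelditch observed that a self-focal point can exist only if the umbilics are self-focal for all of these flows, and asked whether they are.

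In this article we settle both questions. Our main result is that the self-focal points of an ellipsoid are exactly its umbilics, whatever the dimension and the multiplicities of the semi-axes. More generally, if a set of positive measure of the geodesics from a point $p$ pass through a point $q$, then $p$ is an umbilic and $q=\pm p$ (Theorem \ref{thm:main}). This gives an explicit list of all self-focal points (Corollary \ref{cor:list}), and shows that there are none in the open case. The question on Rosochatius flows has nevertheless an affirmative answer. Each of them refocuses at the umbilics, but at a time that varies with the angular momentum (Theorem \ref{thm:ros}).

The proof does not use the results of \cite{gz}. We first show that through any non-umbilic point there passes a totally geodesic ellipsoid of one of two simple types (Lemma \ref{le:reduction}). For either type, the first integrals force all geodesics through a self-focal point to be closed. This yields a linear relation among certain hyperelliptic integrals, or a single elliptic one, which we show to be impossible (Propositions \ref{prop:simple} and \ref{prop:spheroid}). Such integrals have been studied, for other purposes, by Kn\"orrer \cite{kn} in connection with the nondegeneracy of the geodesic flow, and by Itoh and Kiyohara \cite{ik} in their work on cut loci.

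In the last section we combine the classification with a theorem of Sogge, Toth and Zelditch \cite{stz}. We conclude that an ellipsoid in $\R^{n+1}$ has maximal eigenfunction growth if and only if at least $n$ of its semi-axes are equal (Corollary \ref{cor:growth}).

\section{The geodesic flow of an ellipsoid}

Here we collect the formulas that will be needed. They go back to Jacobi and Chasles (see \cite{mo}). We derive them by means of the tensor used by Topalov and Matveev \cite{tm}, which requires no assumption on the semi-axes.

Let $n\geq 2$, let $B=\text{diag}(a_0,\ldots,a_n)$ with $0<a_0\leq\cdots\leq a_n$, and let
$$
E=\{x\in\R^{n+1}:\langle B^{-1}x,x\rangle=1\}.
$$
The vector $B^{-1}x$ is normal to $E$ at $x$, and the second fundamental form at $x$ is a nonzero multiple of the restriction of $\langle B^{-1}\cdot,\cdot\rangle$ to $T_xE$. The point $x$ is an \emph{umbilic} if all $n$ principal curvatures at $x$ coincide. Geodesics always have unit speed, $S_x$ is the unit sphere of $T_xE$, and $\gamma_v$ is the geodesic with initial velocity $v$.

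The symmetric matrix $B-xx^t$ annihilates $B^{-1}x$, hence it restricts to a symmetric endomorphism $L$ of $T_xE$. For $v\in T_xE$ we have $(B-xx^t)B^{-1}v=v$, so $L^{-1}$ is the compression of $B^{-1}$ to $T_xE$. Therefore the eigenvalues $\lambda_1\leq\cdots\leq\lambda_n$ of $L$ are inversely proportional to the principal curvatures, and Cauchy's interlacing theorem gives
\begin{equation}\label{eq:inter1}
a_{i-1}\leq\lambda_i\leq a_i,\qquad 1\leq i\leq n.
\end{equation}
Moreover, since $\det(B-xx^t-a_jI)=-x_j^2\prod_{k\neq j}(a_k-a_j)$, for a simple eigenvalue $a_j$ of $B$ we have
\begin{equation}\label{eq:zero}
a_j\text{ is an eigenvalue of }L\iff x_j=0.
\end{equation}

Given $v\in S_x$, let $v_1,\ldots,v_n$ be its components in an orthonormal basis $e_1,\ldots,e_n$ with $Le_i=\lambda_ie_i$. Set
$$
A(\lambda)=\prod_{j=0}^n(a_j-\lambda),\qquad
C(\lambda)=\sum_{i=1}^nv_i^2\prod_{l\neq i}(\lambda_l-\lambda),\qquad
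\Delta_i=\prod_{l\neq i}(\lambda_l-\lambda_i).
$$
Then $C$ is the characteristic polynomial of the compression of $L$ to $v^\perp$. Thus $C(\lambda)=\prod_{k=1}^{n-1}(c_k-\lambda)$, where, with $c_0=-\infty$ and $c_n=+\infty$,
\begin{equation}\label{eq:inter2}
c_{i-1}\leq\lambda_i\leq c_i,\qquad 1\leq i\leq n.
\end{equation}

\begin{proposition}\label{prop:integrals}
Along a geodesic $x(t)$ with velocity $v(t)$, the polynomial $C$ is constant. On any interval where $\lambda_1,\ldots,\lambda_n$ are distinct, they are real analytic in $t$ and satisfy
\begin{equation}\label{eq:motion}
v_i^2=\frac{C(\lambda_i)}{\Delta_i}\qquad\text{and}\qquad
(\lambda_i')^2=-\frac{4A(\lambda_i)C(\lambda_i)}{\lambda_i\Delta_i^2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $w$ be the tangent component of $x$. Parallel tangent fields have normal derivatives, and $B-xx^t$ annihilates the normal. Hence, in a parallel frame,
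$$
L'=-(vw^t+wv^t).
$$
If $K=L-\lambda I$ with $\lambda<0$, then $C(\lambda)=\det K\,\langle K^{-1}v,v\rangle$, and
$$
(\det K)'=-2\det K\,\langle K^{-1}v,w\rangle,\qquad
\langle K^{-1}v,v\rangle'=2\langle K^{-1}v,v\rangle\langle K^{-1}v,w\rangle.
$$
Thus $C$ is constant. The first formula in \eqref{eq:motion} is immediate. For the second one, we have $\lambda_i'=-2v_iw_i$, where $w_i=\langle x,e_i\rangle$. In the basis formed by the unit normal and $e_1,\ldots,e_n$, the matrix of $B$ is $\text{diag}(0,\lambda_1,\ldots,\lambda_n)+xx^t$. Hence $A(\lambda_i)=-\lambda_iw_i^2\Delta_i$, and the formula follows.
\end{proof}

If $V\subset\R^{n+1}$ is a $B$-invariant subspace, then the reflection in $V$ is an isometry of $E$. Its fixed point set $E\cap V$ is therefore a totally geodesic ellipsoid, which we call a \emph{section} of $E$.

We also use the following classical description of the umbilical geodesics of a surface (see Section 3.5 of \cite{kl}).

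\begin{theorem}[\cite{kl}]\label{thm:classical}
Let $n=2$ and $a_0<a_1<a_2$, and let $2d$ be the length of the ellipse $\Gamma=E\cap\{x_1=0\}$, which contains the four umbilics. Then every geodesic $\gamma$ issuing from an umbilic $p$ satisfies $\gamma(d)=-p$, and every accumulation point of $\gamma'(t)$ as $t\to\infty$ is tangent to $\Gamma$.
\end{theorem}

\section{Focal pairs}

In this section we reduce the problem to two special situations. We say that $(p,q)\in E\times E$ is a \emph{focal pair} if the set of $v\in S_p$ such that $\gamma_v(t)=q$ for some $t>0$ has positive measure. The next lemma is standard for real analytic metrics (cf. \cite{sz}).

\begin{lemma}\label{le:time}
If $(p,q)$ is a focal pair, then there exists $T>0$ such that $\gamma_v(T)=q$ and $\gamma_v(2T)=p$ for all $v\in S_p$. In particular, $p$ is self-focal.
\end{lemma}

\begin{proof}
The analytic set $\{w\in T_pE\setminus\{0\}:\exp_pw=q\}$ is a countable union of connected submanifolds. Its radial projection to $S_p$ has positive measure, so one of them, say $Z$, has dimension at least $n-1$. By the Gauss lemma, $\langle w,\xi\rangle=0$ for all $w\in Z$ and $\xi\in T_wZ$. Thus $Z$ is an open subset of a sphere of some radius $T$ about the origin, and $\gamma_v(T)=q$ for all $v\in S_p$ by analytic continuation.

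The map $v\in S_p\mapsto-\gamma_v'(T)\in S_q$ is continuous and injective, hence onto by invariance of domain. Therefore every geodesic issuing from $q$ is at $p$ at time $T$.
\end{proof}

In particular, the geodesics from a self-focal point $p$ have a common return time $T$. The \emph{return map} $\Phi\colon S_p\to S_p$, given by $\Phi(v)=\gamma_v'(T)$, is a bijection that preserves all first integrals and satisfies $\Phi^j(v)=\gamma_v'(jT)$. Notice also that $p$ is self-focal in every section that contains it.

\begin{lemma}\label{le:reduction}
If $p\in E$ is not an umbilic, then it lies in a section $E\cap V$ of one of the following types:
\begin{enumerate}[(i)]
\item $\dim V\geq 3$, the eigenvalues of $B|_V$ are simple, and the principal curvatures of $E\cap V$ at $p$ are distinct.
\item $\dim V=3$, the surface $E\cap V$ is an ellipsoid of revolution other than a sphere, and $p$ is not on its axis.
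\end{enumerate}
\end{lemma}

\begin{proof}
Let $V_0$ be spanned by the components of $p$ in the eigenspaces of $B$. Then $B|_{V_0}$ has simple eigenvalues, and none of its eigenvectors is orthogonal to $p$, or equivalently to $B^{-1}p$.

Suppose first that $\dim V_0\geq 3$. Assume that the compression of $B^{-1}$ to $T_pE\cap V_0$ has an eigenspace $W$ with $\dim W\geq 2$, for the eigenvalue $\mu$. Then $B^{-1}-\mu I$ maps $W$ into the normal line, so $W$ contains an eigenvector of $B|_{V_0}$. That eigenvector is orthogonal to $B^{-1}p$, a contradiction. Hence $V=V_0$ is as in (i).

Now let $\dim V_0\leq 2$. An orthogonal basis of principal directions at $p$ is given by an orthonormal eigenbasis of $B|_{V_0^\perp}$ together with, if $\dim V_0=2$, the line $T_pE\cap V_0$. Since $p$ is not an umbilic, two of these directions have different principal curvatures, and if $\dim V_0=2$ we can take $T_pE\cap V_0$ as one of them. Together with $V_0$ they span a three-dimensional $B$-invariant subspace $V$, and $p$ is not an umbilic of $E\cap V$. Then (i) holds if $B|_V$ has simple eigenvalues, and (ii) holds otherwise.
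\end{proof}

\section{A characterization of self-focal points}

We now rule out both types of sections in Lemma \ref{le:reduction}, and then prove the main result.

\begin{proposition}\label{prop:simple}
If $a_0<\cdots<a_n$ and the principal curvatures at $p\in E$ are distinct, then $p$ is not self-focal.
\end{proposition}

\begin{proof}
Assume otherwise. By \eqref{eq:motion}, the polynomial $C$ determines the components of $v\in S_p$ up to sign. Hence the return map permutes the at most $2^n$ vectors with a given $C$. It follows that all geodesics through $p$ are periodic with the common period $\ell=(2^n)!\,T$.

We first express $\ell$ as a sum of integrals. Choose numbers $c_k\in(\lambda_k(p),\lambda_{k+1}(p))$, $1\leq k\leq n-1$, different from all the $a_j$, and set $C(\lambda)=\prod_k(c_k-\lambda)$. At $p$ the quotients $C(\lambda_i)/\Delta_i$ are positive, and their sum is $1$ by Lagrange interpolation. Thus $C$ is the polynomial of some $v\in S_p$ with all $v_i\neq 0$. By \eqref{eq:inter1} and \eqref{eq:inter2}, along $\gamma_v$ we have
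$$
\lambda_i\in I_i=[\max(a_{i-1},c_{i-1}),\,\min(a_i,c_i)],\qquad 1\leq i\leq n.
$$
These intervals are pairwise disjoint, and their endpoints are the $2n$ distinct roots of $AC$. In particular, \eqref{eq:motion} holds for all $t$.

No $\lambda_i$ is constant. Otherwise its value would be a root of $AC$ by \eqref{eq:motion}, hence some $a_j$, because $\lambda_i(p)$ is not a root of $C$. By \eqref{eq:zero}, $x_j$ would vanish along $\gamma_v$. The $j$-th coordinate vector would then be an eigenvector of $L$ at $p$ orthogonal to $v$, contrary to the choice of $v$.

By \eqref{eq:motion}, $\lambda_i'$ vanishes only at the endpoints of $I_i$. So in time $\ell$ the function $\lambda_i$ runs back and forth over $I_i$ an integer number $m_i\geq 1$ of times. Again by \eqref{eq:motion}, except at isolated instants,
$$
1=\sum_{i=1}^nv_i^2=\frac12\sum_{i=1}^n\left|\frac{\lambda_iC(\lambda_i)}{A(\lambda_i)}\right|^{1/2}|\lambda_i'|.
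$$
Write $c=c_1$, $C(\lambda)=(c-\lambda)D(\lambda)$ and $\rho(\lambda)=|\lambda D(\lambda)/A(\lambda)|^{1/2}$. Integration over $[0,\ell]$ yields
\begin{equation}\label{eq:length}
\ell=\sum_{i=1}^nm_i\int_{I_i}\rho(\lambda)\,|c-\lambda|^{1/2}\,d\lambda.
\end{equation}

Now keep $D$ fixed and let $c$ vary in a small interval. The integrals in \eqref{eq:length} are continuous in $c$. By Baire's theorem, there is an open interval $J$ on which \eqref{eq:length} holds with fixed positive integers $m_1,\ldots,m_n$. The number $c$ is an endpoint of exactly one of the intervals, say $I_k$, and the others do not depend on $c\in J$. Put $I_0=(-\infty,0]$ and
$$
P_i(c)=\int_{I_i}\rho(\lambda)\,|c-\lambda|^{-1/2}\,d\lambda,\qquad 0\leq i\leq n.
$$
These integrals converge, for the integrand is $O(|\lambda|^{-3/2})$ at infinity and has at worst inverse square root singularities. The integrand in \eqref{eq:length} vanishes at the moving endpoint, so differentiation gives
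\begin{equation}\label{eq:rel1}
\sum_{i=1}^n\varepsilon_im_iP_i(c)=0,\qquad c\in J,
\end{equation}
where $\varepsilon_i$ is the sign of $c-\lambda$ in the interior of $I_i$.

There is a second relation, which involves $P_0$. The polynomial $-zA(z)C(z)$ has only real roots, so
$$
F(z)=\frac{zD(z)}{\sqrt{-zA(z)C(z)}}
$$
is holomorphic in the upper half-plane. Here we take the square root as a constant multiple of the product of the principal square roots of the factors $z-b$, with $b$ running over the roots. Since $F(z)=O(|z|^{-3/2})$ at infinity and its singularities are integrable, Cauchy's theorem gives $\int_\R F=0$. In the interior of each of $I_0,\ldots,I_n$, the function $F$ is real and of constant sign, with $|F|=\rho\,|c-\lambda|^{-1/2}$. Outside these intervals it is purely imaginary. Taking real parts, we obtain
\begin{equation}\label{eq:rel2}
\sum_{i=0}^n\delta_iP_i(c)=0,\qquad c\in J,
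\end{equation}
with signs $\delta_i$ that do not depend on $c$, since the order of the roots does not.

Eliminating $P_k$ from \eqref{eq:rel1} and \eqref{eq:rel2} gives constants $\mu_i$ such that
\begin{equation}\label{eq:rel3}
\sum_{i\neq k}\mu_iP_i(c)=0\quad\text{for all } c\in J,\qquad \mu_0=\pm m_k\neq 0.
\end{equation}
The intervals that occur in \eqref{eq:rel3} are fixed and at positive distance from $c$. We may therefore differentiate under the integral sign any number of times. For a fixed $c\in J$, it follows that the finite signed measure
$$
d\sigma=\sum_{i\neq k}\mu_i\,\mathbf{1}_{I_i}(\lambda)\,\rho(\lambda)\,|c-\lambda|^{-1/2}\,d\lambda
$$
satisfies $\int(c-\lambda)^{-j}d\sigma=0$ for every integer $j\geq 0$. The map $\lambda\mapsto(c-\lambda)^{-1}$ is injective and bounded on the support of $\sigma$. So the image of $\sigma$ under this map has compact support and vanishing moments, and it is zero by the Weierstrass approximation theorem. Hence $\sigma=0$, which contradicts $\mu_0\neq 0$.
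\end{proof}

\begin{proposition}\label{prop:spheroid}
On an ellipsoid of revolution in $\R^3$ that is not a sphere, no point off the axis is self-focal.
\end{proposition}

\begin{proof}
Parametrize the surface by
$$
(s,\theta)\mapsto\big(\sqrt{a(1-s^2)}\cos\theta,\ \sqrt{a(1-s^2)}\sin\theta,\ \sqrt{b}\,s\big),\qquad a\neq b,
$$
so that its metric is
$$
\frac{b+(a-b)s^2}{1-s^2}\,ds^2+a(1-s^2)\,d\theta^2.
$$
Suppose that $p$ is self-focal and $|s(p)|<1$. At most two vectors of $S_p$ have a given value of Clairaut's integral $a(1-s^2)\theta'$. Hence all geodesics through $p$ are periodic with period $2T$.

For each $h\in(|s(p)|,1)$ there is a geodesic through $p$ on which Clairaut's integral equals $\sqrt{a(1-h^2)}$. Along it,
$$
(s')^2=\frac{h^2-s^2}{b+(a-b)s^2}.
$$
Thus $s$ oscillates between $-h$ and $h$, with least period
$$
\tau(h)=\int_0^{2\pi}\sqrt{b+(a-b)h^2\sin^2u}\,du.
$$
Since $\tau$ is continuous and strictly monotone, $2T/\tau(h)$ cannot be an integer for all $h$.
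\end{proof}

\begin{lemma}\label{le:umbilics}
The ellipsoid $E$ has umbilics if and only if $a_1=\cdots=a_{n-1}$. Denoting this common value by $a$, they are the following:
\begin{enumerate}[(i)]
\item all points, if $a_0=a=a_n$;
\item the two endpoints of the simple axis, if exactly one of $a_0$, $a_n$ equals $a$;
\item the four points with $x_1=\cdots=x_{n-1}=0$ and
$$
x_0^2=\frac{a_0(a-a_0)}{a_n-a_0},\qquad x_n^2=\frac{a_n(a_n-a)}{a_n-a_0},
$$
if $a_0<a<a_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $L=aI$ at $p$, then $a_1=\cdots=a_{n-1}=a$ by \eqref{eq:inter1}. Moreover, $B-aI=pp^t-aNN^t$, where $N$ is the unit normal. Hence $p$ lies in the range of $B-aI$, unless $B=aI$. This gives (i) and (ii), where the listed points are umbilics by symmetry. In case (iii), it shows that $p$ lies in the $(x_0,x_n)$-plane. At a point of $E$ in that plane, the eigenvalues of $L$ are $a$, taken $n-1$ times, and $a_0+a_n-|p|^2$. The condition $|p|^2=a_0+a_n-a$ gives the four points in the statement.
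\end{proof}

\begin{theorem}\label{thm:main}
Let $E\subset\R^{n+1}$, $n\geq 2$, be any ellipsoid centered at the origin. If $p\in E$ is an umbilic, then there exists $d>0$ such that $\gamma_v(d)=-p$ and $\gamma_v(2d)=p$ for all $v\in S_p$.

Conversely, if $(p,q)$ is a focal pair, then $p$ is an umbilic and $q=\pm p$. In particular, the self-focal points of $E$ are precisely its umbilics.
\end{theorem}

\begin{proof}
In cases (i) and (ii) of Lemma \ref{le:umbilics}, the geodesics through $p$ are congruent ellipses centered at the origin, and we let $2d$ be their length. In case (iii), let $2d$ be the length of the ellipse in the $(x_0,x_n)$-plane. Any $v\in S_p$ lies in a subspace $V$ spanned by that plane and an eigenvector of $B$ for the eigenvalue $a$. The section $E\cap V$ is a triaxial ellipsoid having $p$ as an umbilic, so $\gamma_v(d)=-p$ by Theorem \ref{thm:classical}. The same applies to $-p$, whence $\gamma_v(2d)=p$.

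Conversely, let $(p,q)$ be a focal pair and let $T$ be given by Lemma \ref{le:time}. Then $p$ is self-focal in every section through it. By Lemma \ref{le:reduction} and Propositions \ref{prop:simple} and \ref{prop:spheroid}, it must be an umbilic. We have just seen that some geodesic $\gamma_v$ through $p$ is an ellipse of length $2d$ centered at the origin. From $\gamma_v(T)=q=\gamma_{-v}(T)=\gamma_v(-T)$ it follows that $T$ is a multiple of $d$. Hence $q=\pm p$.
\end{proof}

In the next statement, multiplicities are listed in increasing order of the semi-axes.

\begin{corollary}\label{cor:list}
An ellipsoid of dimension $n\geq 2$ has a self-focal point if and only if the multiplicities of its semi-axes are $(n+1)$, $(n,1)$, $(1,n)$ or $(1,n-1,1)$. In particular, for $n\geq 3$ the ellipsoids with multiplicities $(n-1,1,1)$ or $(1,1,n-1)$ have no self-focal points.
\end{corollary}

\section{Rosochatius flows}

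We now look more closely at the three-dimensional case left open in \cite{gz}. In this section $B=\text{diag}(a_0,a_0,a_2,a_3)$, where either $a_0<a_2<a_3$ or $a_0>a_2>a_3$. Rotations of the $(x_0,x_1)$-plane act on $E$, with quotient map
$$
\pi(x)=(r,x_2,x_3),\qquad r=\sqrt{x_0^2+x_1^2}.
$$
Its image is the half $r\geq 0$ of the triaxial ellipsoid $\Sigma$ with squared semi-axes $a_0,a_2,a_3$. The geodesics with angular momentum $j=x_0x_1'-x_1x_0'$ project to the trajectories of the \emph{Rosochatius flow} on $\Sigma$, which is the motion in the potential $j^2/(2r^2)$. For a unit tangent vector $v$ at a point with $r>0$, we denote by $v_\theta=j/r$ its component along the orbit.

\begin{theorem}\label{thm:ros}
Let $\pi(p)$ be an umbilic of $\Sigma$. Given $v\in S_p$, set $c=a_0+(a_2-a_0)v_\theta^2$, and let $2\tau$ be the length of the ellipse with semi-axes $\sqrt{c}$ and $\sqrt{a_3}$. Then
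$$
\pi(\gamma_v(2\tau))=\pi(p).
$$
Hence the umbilics of $\Sigma$ are self-focal for every Rosochatius flow.
\end{theorem}

\begin{proof}
By continuity we may assume that $v_\theta\neq 0$ and $x_2'(0)\neq 0$. Then $r>0$ along $\gamma_v$, and $c$ lies strictly between $a_0$ and $a_2$. The direction of the orbit is an eigenvector of $L$ for the eigenvalue $a_0$. The two other eigenvalues $\mu$ and $\nu$ are those of $\Sigma$ at $\pi(x)$, where $\mu$ lies between $a_0$ and $a_2$, and $\nu$ lies between $a_2$ and $a_3$. By \eqref{eq:zero} applied to $\Sigma$, we have $\mu\neq a_0$, one of $\mu,\nu$ equals $a_2$ if and only if $x_2=0$, and $\nu=a_3$ if and only if $x_3=0$. At $p$ we have $\mu=\nu=a_2$, so
$$
C(\lambda)=(a_2-\lambda)(c-\lambda).
$$

The geodesic equation is $x''=-\kappa B^{-1}x$, where $\kappa=\langle B^{-1}x',x'\rangle/|B^{-1}x|^2$ is bounded below by a positive constant. Thus the zeros of $x_2$ and $x_3$ are simple, and by Sturm's comparison theorem $x_2$ has a first positive zero $t_1$. At that instant, the $x_2$-direction is an eigenvector of $L$ for $a_2$, and it is not orthogonal to $x'$. Since $C(a_2)=0$, the definition of $C$ shows that $a_2$ is a multiple eigenvalue. So $\pi(\gamma_v(t_1))$ is an umbilic of $\Sigma$.

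On $(0,t_1)$ the three eigenvalues of $L$ are distinct, and for $\lambda=\mu$ and $\lambda=\nu$ the second formula in \eqref{eq:motion} reads
\begin{equation}\label{eq:ros}
(\lambda')^2=\frac{4(a_2-\lambda)^2(a_3-\lambda)(\lambda-c)}{\lambda(\nu-\mu)^2}.
\end{equation}
On this interval, the only possible critical value of $\mu$ is $c$, and that of $\nu$ is $a_3$. Both functions are analytic and nonconstant, and tend to $a_2$ at both ends. Hence $\mu$ goes monotonically from $a_2$ to $c$ and back, and $\nu$ goes monotonically from $a_2$ to $a_3$ and back. Set $g(\lambda)=\sqrt{\lambda/((a_3-\lambda)(\lambda-c))}$. By \eqref{eq:ros},
$$
1=\frac{|a_2-\mu|+|\nu-a_2|}{|\nu-\mu|}=\frac12\big(g(\mu)|\mu'|+g(\nu)|\nu'|\big).
$$
Integrating, and substituting $\lambda=c\cos^2u+a_3\sin^2u$, we obtain
$$
t_1=\left|\int_c^{a_3}g(\lambda)\,d\lambda\right|=2\int_0^{\pi/2}\sqrt{c\cos^2u+a_3\sin^2u}\,du=\tau.
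$$

Since $\nu$ takes the value $a_3$ exactly once, $x_3$ changes sign exactly once on $(0,\tau)$. Thus $\pi(\gamma_v(\tau))$ is the other umbilic of $\Sigma$ with $r>0$. At that point $r$, and hence $v_\theta$, has the same value as at $p$, and $x_2'\neq 0$. Applying the argument once more completes the proof.
\end{proof}

\begin{remark}\emph{The return time $2\tau$ is strictly monotone in $v_\theta^2$. So each Rosochatius flow refocuses, but they do not do so simultaneously, as Lemma \ref{le:time} would require for $p$ to be self-focal in $E$.}
\end{remark}

\section{Maximal eigenfunction growth}

On a compact Riemannian manifold $M^n$, any eigenfunction with $\Delta\varphi+\omega^2\varphi=0$ and $\|\varphi\|_{L^2}=1$ satisfies $\|\varphi\|_{L^\infty}=O(\omega^{(n-1)/2})$, as a consequence of the pointwise Weyl law \cite{ho}. The manifold has \emph{maximal eigenfunction growth} if $O$ cannot be replaced by $o$ in this estimate. Call $v\in S_p$ \emph{recurrent} if there are times $t_k\to\infty$ with $\gamma_v(t_k)=p$ and $\gamma_v'(t_k)\to v$.

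\begin{theorem}[\cite{stz}]\label{thm:stz}
If the recurrent vectors form a set of measure zero in $S_p$ for every $p\in M^n$, then $M^n$ does not have maximal eigenfunction growth.
\end{theorem}

\begin{corollary}\label{cor:growth}
An ellipsoid in $\R^{n+1}$, $n\geq 2$, has maximal eigenfunction growth if and only if at least $n$ of its semi-axes are equal.
\end{corollary}

\begin{proof}
Suppose that no $n$ semi-axes are equal. If $p$ is not an umbilic, then by Theorem \ref{thm:main} almost no geodesic from $p$ returns to $p$. If $p$ is an umbilic, then it is as in Lemma \ref{le:umbilics}(iii). Applying Theorem \ref{thm:classical} to the two-dimensional sections through $p$, we see that only the two vectors of $S_p$ in the $(x_0,x_n)$-plane can be recurrent. Hence Theorem \ref{thm:stz} applies.

The converse is the well-known argument with zonal functions. If $n$ semi-axes are equal, then $O(n)$ acts on $E$ with cohomogeneity one and fixes a point $p$. Choose an orthonormal eigenbasis $\{\varphi_j\}$ each element of which is either invariant or orthogonal to all invariant functions. The latter vanish at $p$. The former solve a Sturm--Liouville problem on a meridian, so only $O(\omega)$ of them have frequency $\omega_j\leq\omega$. By the pointwise Weyl law, $\sum_{\omega_j\leq\omega}\varphi_j(p)^2$ is asymptotic to a positive multiple of $\omega^n$. Therefore $\varphi_j(p)^2$ is not $o(\omega_j^{n-1})$.
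\end{proof}

\end{document}
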